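\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
\textbf{Irrelevant alternatives and the NTU value}

\vspace{\baselineskip}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
Aumann characterised the Shapley value of games with non-transferable utility by six axioms. Whether the sixth, \emph{independence of irrelevant alternatives}, follows from the other five has been an open problem for three or more players. We show that it does not, for any number of players from three upwards. We also show that it does follow on a class of regular games, and that under a Lipschitz condition on the game it can be replaced by continuity.
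\end{quote}

\section{Introduction}\label{sec_intro}

Suppose that three players can cooperate in the following ways. Players 1 and 3 together can secure a payoff of 12 for player 1, and players 2 and 3 together can secure 12 for player 2. In neither case can player 3 be paid, and no other proper coalition can secure anything. The three players together can divide 21 as they please. The non-transferable utility (NTU) value of \citet{shapley69} recommends the division $(5,5,11)$. Now shrink the set available to the grand coalition to a smooth convex set that still contains $(5,5,11)$. Independence of irrelevant alternatives (IIA) demands that this division continue to be recommended. Must this demand be made separately, or does it follow from the other principles on which the value rests?

The question arises from the work of \citet{aumann85}, who proved that the NTU value is the only solution to satisfy non-emptiness, efficiency, unanimity, scale covariance, conditional additivity, and IIA. The middle four axioms adapt to NTU games the principles behind the value of \citet{shapley53}, while IIA comes from the bargaining theory of \citet{nash50}. Aumann also proved that any solution satisfying the first five axioms selects only values. The only possible role of IIA is thus to ensure that \emph{every} value is selected.

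\citet{psz12} record that each of the first five axioms is logically independent of the rest, and that the independence of IIA is an open problem. They settle the case of two players, where the answer depends on the domain. On the class of all games that have a value, IIA is redundant. On the smaller class of uniformly positively smooth games, in which marginal rates of substitution along the frontier are bounded, it is not.

We settle the problem for every larger number of players. Theorem~\ref{thm_main} gives, for each $n\ge3$, an anonymous solution on Aumann's domain that satisfies the first five axioms and violates IIA. Thus the two-player result does not extend: on the full domain, IIA is independent exactly when there are at least three players. The violation involves two superadditive and uniformly positively smooth games, so it also establishes independence on every smaller domain containing them. For $n=3$, they are a pair of the kind described in the first paragraph. Theorem~\ref{thm_regular} goes in the other direction. On a class of regular games, defined by a curvature bound and a Lipschitz condition, the first five axioms characterise the value for every $n$. As a corollary, IIA can be replaced by continuity under the Lipschitz condition alone.

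Both proofs turn on the ways in which a game can be written as a Minkowski sum. For Theorem~\ref{thm_main}, we discard certain values at which an additive measure of instability is positive. A degree argument shows that not all values of a game can be discarded. The difficulty is conditional additivity, which restores a discarded value if it is a sum of retained values of other games. We prevent this by using a smooth feasible set that has essentially no summands but multiples of itself. Such sets exist from dimension three onwards. Our construction follows the approximation arguments of \citet{johansen74} and \citet{bronshtein78} for extremal convex functions, and the Baire category argument by which most convex bodies are shown to be indecomposable \citep[section~3.2]{schneider14}. For Theorem~\ref{thm_regular}, we carry over to $n$ players the idea of \citet{psz12} of splitting a game into summands that each have a single value.

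To our knowledge, these are the first results on the independence of IIA in Aumann's system with more than two players. \citet{hart85,hart05} and \citet{dpz04} give related axiomatisations of other NTU solutions, which we do not consider. The corollary is close in spirit to the work of \citet{peters86}, who derives the Nash solutions of two-player bargaining problems from restricted additivity and continuity, without IIA.

\section{Model, value, and examples}\label{sec_model}

Let $N=\{1,\dots,n\}$, where $n\ge2$. A \emph{coalition} is a nonempty subset of $N$. Write $\one_S$ for the indicator vector of $S$, $\one$ for $\one_N$, $x*y$ for the coordinatewise product of two vectors, and $|x|$ for the Euclidean norm. A set $B\subseteq\R^S$ is \emph{comprehensive} if $B-\R^S_+=B$. Its \emph{support function} is $\sigma_B(\lambda)=\sup_{x\in B}\lambda\cdot x$. A nonempty, closed, convex, and comprehensive set is determined by the values of its support function on $\R^S_+$. We write $B\oplus B'$ for the closure of $B+B'$, so that $\sigma_{B\oplus B'}=\sigma_B+\sigma_{B'}$. Standard facts of convex analysis are taken from \citet{rockafellar70}.

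A \emph{game} $V$ assigns to each coalition $S$ a nonempty, closed, convex, and comprehensive proper subset $V(S)$ of $\R^S$, subject to two conditions:
\begin{enumerate}
\item[(G1)] at each boundary point, $V(N)$ has a unique supporting hyperplane, and its outer normal is strictly positive;
\item[(G2)] for each $S$, the set $V(S)\times\{0^{N\setminus S}\}$ lies in a translate of $V(N)$.
\end{enumerate}
These are the conditions of \citet{aumann85}; (G1) combines smoothness and non-levelness.\footnote{Aumann allows the sets not to be closed, and requires a solution to be unchanged when they are replaced by their closures. It is equivalent to work with closed sets and closed sums, as we do. The solution in Theorem~\ref{thm_main} therefore also satisfies the weaker form of conditional additivity that refers only to exact sums.} Sums of games are taken coalition by coalition. A game is \emph{superadditive} if $V(S)\times V(T)\subseteq V(S\cup T)$ for disjoint $S$ and $T$. It is \emph{uniformly positively smooth} if the coordinates of the unit outer normals of $V(N)$ are bounded away from zero.

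Let $u_T$ be the transferable utility (TU) unanimity game of coalition $T$: $u_T(S)=1$ if $S\supseteq T$, and $u_T(S)=0$ otherwise. The Shapley value $\Sh$ is the linear map on TU games with $\Sh(u_T)=\one_T/|T|$. Given a game $V$, let
\[
D(V)=\{\lambda\in\R^N_{++}:\sigma_{V(N)}(\lambda)<\infty\}.
\]
For $\lambda\in D(V)$, define the TU game $V_\lambda$ by $V_\lambda(S)=\sigma_{V(S)}((\lambda_i)_{i\in S})$, which is finite by (G2). A vector $x$ is a \emph{value} of $V$, with \emph{weights} $\lambda\in D(V)$, if
\[
x\in V(N)\quad\text{and}\quad \lambda*x=\Sh(V_\lambda).
\]
In this case $\lambda\cdot x=V_\lambda(N)$, so $\lambda$ is the outer normal of $V(N)$ at $x$. A value and its weights therefore determine each other, up to the scale of the weights.

Let $\Lambda(V)$ be the set of values of $V$, and let $\Gamma$ be the set of games with $\Lambda(V)\neq\emptyset$. A \emph{solution} on a domain $\Delta\subseteq\Gamma$ is a map $\Phi$ assigning a subset of $\R^N$ to each game in $\Delta$.

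\begin{example}[Transferable utility]
A TU game $v$ corresponds to the game $\hat v$ given by $\hat v(S)=\{x\in\R^S:\sum_{i\in S}x_i\le v(S)\}$. The only possible weights are multiples of $\one$, and $\Lambda(\hat v)=\{\Sh(v)\}$.
\end{example}

\begin{example}[Two rivals]\label{ex_rivals}
Let $n\ge3$. Coalition $N\setminus\{2\}$ can give one unit to player 1, and coalition $N\setminus\{1\}$ can give one unit to player 2. Formally, let $a^{N\setminus\{2\}}=\one_{\{1\}}$ and $a^{N\setminus\{1\}}=\one_{\{2\}}$, and let $a^S=0$ for every other $S\ne N$. Define
\[
W^0(S)=a^S-\R^S_+\ \text{ for }S\ne N,\qquad W^0(N)=\{x:\one\cdot x\le 7/4\}.
\]
If $V$ is any game that agrees with $W^0$ on proper coalitions, then for $\lambda\in D(V)$,
\begin{equation}\label{eq_rivals}
V_\lambda=\lambda_1u_{N\setminus\{2\}}+\lambda_2u_{N\setminus\{1\}}+\big(V_\lambda(N)-\lambda_1-\lambda_2\big)u_N.
\end{equation}
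Hence $W^0$ has a single value $y^0$, given by
\[
y^0_1=y^0_2=\frac1{n-1}-\frac1{4n},\qquad y^0_j=\frac2{n-1}-\frac1{4n}\quad\text{for }j\ge3.
\]
Taking $n=3$ and multiplying all payoffs by 12 gives the game of the introduction.
\end{example}

\section{Axioms and result}\label{sec_main}

Aumann's axioms are as follows. Each is required to hold whenever the games that it mentions lie in the domain.

\begin{axiom}[Non-emptiness]\label{ax_ne}
$\Phi(V)\ne\emptyset$.
\end{axiom}

\begin{axiom}[Efficiency]
$\Phi(V)\subseteq\partial V(N)$.
\end{axiom}

\begin{axiom}[Unanimity]
$\Phi(\hat u_T)=\{\one_T/|T|\}$ for each coalition $T$.
\end{axiom}

\begin{axiom}[Scale covariance]
$\Phi(a*V)=a*\Phi(V)$ for every $a\in\R^N_{++}$.
\end{axiom}

Here $a*V$ is the game obtained by multiplying each player $i$'s payoffs by $a_i$.

\begin{axiom}[Conditional additivity]\label{ax_cadd}
If $U=V\oplus W$, then $(\Phi(V)+\Phi(W))\cap\partial U(N)\subseteq\Phi(U)$.
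\end{axiom}

That is, outcomes recommended for two separate games are recommended for the combined game, unless combining the games creates gains from trade.

\begin{axiom}[IIA]
If $V(N)\subseteq W(N)$ and $V(S)=W(S)$ for each $S\ne N$, then $\Phi(W)\cap V(N)\subseteq\Phi(V)$.
\end{axiom}

\citet{aumann85} shows that $\Lambda$ is the only solution on $\Gamma$ to satisfy all six axioms. It is also \emph{anonymous}: relabelling the players in a game relabels them in its values. The following theorem shows that IIA cannot be dropped, even if anonymity is imposed in its place.

\begin{theorem}\label{thm_main}
Let $n\ge3$. There is an anonymous solution on $\Gamma$ that satisfies non-emptiness, efficiency, unanimity, scale covariance, and conditional additivity, but violates IIA. The violation occurs between two games that are superadditive and uniformly positively smooth.
\end{theorem}

Section~\ref{sec_construction} defines the solution, section~\ref{sec_satisfies} verifies Axioms~\ref{ax_ne}--\ref{ax_cadd}, and section~\ref{sec_violates} exhibits the violation. Throughout these three subsections, $n\ge3$.

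\subsection{Construction of the solution}\label{sec_construction}

We write weights in the form $\one+z$, where $z$ belongs to
\[
E=\{z\in\R^N:\one\cdot z=0\}.
\]
Let $P$ be the orthogonal projection onto $E$. Gradients and subdifferentials of functions of $z$ are taken in $E$. Define
\[
Z=\{z\in E:|z|<1/2\},\qquad e=(1,-1,0,\dots,0)/\sqrt2,\qquad I=\{se:|s|\le1/4\}.
\]
For $z\in Z$, let $\delta(z)$ be the distance from $z$ to the segment $I$, and let
\[
b(z)=\frac{|z|^2}{1-4|z|^2},\qquad p=b+\delta+\delta^{3/2},\qquad q=b+\delta+2\delta^{3/2}.
\]
The functions $b$, $p$, and $q$ are strictly convex, coincide on $I$, and tend to infinity at the boundary of $Z$.

Call a function $g:Z\to\R$ a \emph{summand} of $f$ if both $g$ and $f-g$ are convex. The next lemma, which needs $\dim E\ge2$, is proved in appendix~\ref{app_rigid}.

\begin{lemma}\label{lem_rigid}
There is a strictly convex $f:Z\to\R$ with $p\le f\le q$, every summand of which has the form $tf+\ell$ with $t\in[0,1]$ and $\ell$ affine.
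\end{lemma}

Fix such an $f$, and let
\[
C=\{x\in\R^N:(\one+z)\cdot x\le f(z)\text{ for every }z\in Z\}.
\]
This set is closed, convex, and comprehensive, and it contains $0$. For each $x$, the function $z\mapsto(\one+z)\cdot x-f(z)$ has a unique maximiser $z(x)$ in $Z$. Its maximum is therefore a differentiable convex function of $x$, with gradient $\one+z(x)\in\R^N_{++}$. Since $C$ is a sublevel set of this function, $C$ satisfies (G1).

Moreover,
\begin{equation}\label{eq_support}
\sigma_C(\one+z)=f(z)\ \text{ for }z\in Z,\qquad \sigma_C(\one+z)=\infty\ \text{ for }z\in E\setminus Z.
\end{equation}
For the first equality, take $\xi\in\partial f(z)$ and note that the point $x$ with $Px=\xi$ and $(\one+z)\cdot x=f(z)$ lies in $C$. The second follows from the first: a convex function that is finite at $0$ and at $z$ is bounded above on the segment between them, whereas $f$ tends to infinity at the boundary of $Z$.

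Call a game $V$ \emph{special} if there are $t>0$ and vectors $a^S\in\R^S$ such that
\[
V(N)=tC+a^N,\qquad V(S)=a^S-\R^S_+\quad\text{for }S\ne N.
\]
Any choice of these parameters defines a uniformly positively smooth game, with $D(V)$ equal to the cone $D_0$ generated by $\one+Z$. For a special game $V$ and $z\in Z$, define $h_V(z)\in\R$ and $x^V(z)\in\R^N$ by
\[
h_V(z)=V_{\one+z}(N)=tf(z)+(\one+z)\cdot a^N,\qquad (\one+z)*x^V(z)=\Sh(V_{\one+z}).
\]
Since $(\one+z)\cdot x^V(z)=h_V(z)$, the point $x^V(z)$ lies in $V(N)$ if and only if
\[
h_V(z')\ge h_V(z)+(z'-z)\cdot x^V(z)\quad\text{for every }z'\in Z.
\]
So $z\mapsto x^V(z)$ is a bijection from the zeros of the correspondence
\[
F_V(z)=\partial h_V(z)-Px^V(z)
\]
to the values of $V$. (A \emph{zero} is a point $z$ with $0\in F_V(z)$.)

On $I$ we have $f=b$. Hence
\[
\psi_V(s)=e\cdot x^V(se)-\frac{d}{ds}h_V(se)
\]
is a smooth function on $(-1/4,1/4)$. It vanishes at $s$ if $se$ is a zero of $F_V$. Call a value of $V$ \emph{unstable} if it equals $x^V(se)$ for some $s$ with $|s|<1/4$ and $\psi_V'(s)>0$. At such a value, shifting weight from player 2 to player 1 moves Shapley's recommendation in favour of player 1 faster than it moves the corresponding points of the frontier.

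Finally, a \emph{transformation} is a permutation of the players followed by a rescaling $x\mapsto a*x$, where $a\in\R^N_{++}$. Transformations form a group, which acts on payoff vectors and on games, and $\Lambda(\rho V)=\rho\Lambda(V)$ for every transformation $\rho$. The solution is defined as follows.

\begin{quote}
$\Phi^*(V)$ consists of the values $x$ of $V$ for which there is no transformation $\rho$ such that $\rho V$ is special and $\rho x$ is an unstable value of $\rho V$.
\end{quote}

\subsection{Proof that the solution satisfies the first five axioms}\label{sec_satisfies}

Efficiency holds because $\Phi^*\subseteq\Lambda$. Scale covariance and anonymity hold by construction. No transformation of a half-space is a set $tC+a^N$, so $\Phi^*$ agrees with $\Lambda$ on games in which $V(N)$ is a half-space. This gives unanimity.

We turn to conditional additivity. The first of the next two lemmas is Aumann's, and holds for every $n$.

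\begin{lemma}\label{lem_add}
Let $U=V\oplus W$, $y\in\Lambda(V)$, and $y'\in\Lambda(W)$. If $y+y'\in\partial U(N)$, then $y+y'\in\Lambda(U)$, and the three values have the same weights.
\end{lemma}

\begin{proof}
Let $\lambda$ be the outer normal of $U(N)$ at $y+y'$. Then $\lambda\cdot y+\lambda\cdot y'=\sigma_{V(N)}(\lambda)+\sigma_{W(N)}(\lambda)$, so $\lambda$ is an outer normal of $V(N)$ at $y$ and of $W(N)$ at $y'$. By (G1), both values have weights $\lambda$. The claim follows because $U_\lambda=V_\lambda+W_\lambda$ and $\Sh$ is linear.
\end{proof}

\begin{lemma}\label{lem_summands}
If $V$ and $W$ are games and $U=V\oplus W$ is special, then $V$ and $W$ are special, and $\psi_U=\psi_V+\psi_W$.
\end{lemma}

\begin{proof}
For $S\ne N$, the convex functions $\sigma_{V(S)}$ and $\sigma_{W(S)}$ have a linear sum on $\R^S_+$. Both are therefore linear there, so $V(S)$ and $W(S)$ are translates of $-\R^S_+$.

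The function $z\mapsto\sigma_{V(N)}(\one+z)$ is a summand of $h_U$. Every affine function on $E$ has the form $(\one+z)\cdot a$. By Lemma~\ref{lem_rigid}, there are thus $t\ge0$ and $a\in\R^N$ with
\[
\sigma_{V(N)}(\one+z)=tf(z)+(\one+z)\cdot a\quad\text{for every }z\in Z.
\]
Suppose that $t=0$. Then $\sigma_{V(N)}$ is linear on the open cone $D_0$, with gradient $a$. So $a\in V(N)$, and every element of $D_0$ is an outer normal at $a$, contrary to (G1).

Hence $t>0$. As in \eqref{eq_support}, it follows that $\sigma_{V(N)}(\one+z)=\infty$ for $z\in E\setminus Z$. Every nonzero $\lambda\in\R^N_+$ is a positive multiple of a point of $\one+E$, so $V(N)=tC+a$. The same argument applies to $W$. Finally, $h_U=h_V+h_W$ and $x^U=x^V+x^W$.
\end{proof}

Now let $U=V\oplus W$, $y\in\Phi^*(V)$, $y'\in\Phi^*(W)$, and $x=y+y'\in\partial U(N)$. By Lemma~\ref{lem_add}, $x\in\Lambda(U)$. Suppose that $x\notin\Phi^*(U)$. After applying a transformation to all three games, we may assume that $U$ is special and that $x=x^U(se)$, with $|s|<1/4$ and $\psi_U'(s)>0$. By Lemmas~\ref{lem_add} and~\ref{lem_summands}, $V$ and $W$ are special, $y=x^V(se)$, $y'=x^W(se)$, and
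\[
\psi_V'(s)+\psi_W'(s)>0.
\]
So $y$ or $y'$ is unstable, a contradiction. This proves conditional additivity.

For non-emptiness we use the degree of \citet{cellina69}. Let $\Omega\subset E$ be bounded and open. Let $F$ be an upper hemicontinuous correspondence on its closure, with nonempty compact convex values in $E$ and no zero on $\partial\Omega$. Then $F$ has an integer degree on $\Omega$ with the following properties.
\begin{itemize}
\item It equals the Brouwer degree if $F$ is single-valued.
\item It is invariant under upper hemicontinuous homotopies of such correspondences with no zero on $\partial\Omega$.
\item If $F$ has finitely many zeros, it is the sum of their \emph{indices}, that is, of the degrees on small balls around them.
\end{itemize}
Indices are unchanged by an orthogonal change of coordinates and by multiplication of $F$ by a positive number. For special $V$, the correspondence $F_V$ is upper hemicontinuous on $Z$, with nonempty compact convex values.

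\begin{lemma}\label{lem_degree}
Let $V$ be special.
\begin{enumerate}
\item[(i)] There is a ball $\Omega=\{z\in E:|z|<R\}$, with $R<1/2$, that contains all zeros of $F_V$ and on which $F_V$ has degree $1$.
\item[(ii)] If $x^V(z_0)$ is an unstable value, then $z_0$ is an isolated zero of $F_V$ with index $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h_V$ and $g=Px^V$. Both are locally Lipschitz on $Z$.

\emph{Part (i).} On $Z$, the coordinates of $\one+z$ exceed $1/2$ and the worths $V_{\one+z}(S)$ of proper coalitions are bounded. So there is $c>0$ with $|g|\le c(1+f)$ on $Z$. Choose $\theta\in(0,1)$ with $t/(1-\theta)>c$. Since $h$ is bounded on $\theta Z$, there is a constant $c'$ such that, for all $z\in Z$ and $\xi\in\partial h(z)$,
\[
(1-\theta)\,\xi\cdot z\ge h(z)-h(\theta z)\ge tf(z)-c'.
\]
Therefore
\[
(\xi-g(z))\cdot z\ge\Big(\frac t{1-\theta}-c\Big)f(z)-\frac{c'}{1-\theta}-c .
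\]
The right-hand side is positive whenever $|z|\ge R$, for some $R<1/2$. So there is no zero outside $\Omega$, and the linear homotopy from $F_V$ to the identity has no zero on $\partial\Omega$.

\emph{Part (ii).} Let $z_0=s_0e$. Write points near $z_0$ as $z=z_0+\alpha e+w$, where $w\in E$ is orthogonal to $e$. For such points $\delta(z)=|w|$. Letting $\beta(z)=tb(z)+(\one+z)\cdot a^N$, which is smooth, we have
\begin{equation}\label{eq_local}
t|w|^{3/2}\le h(z)-\beta(z)-t|w|\le2t|w|^{3/2}.
\end{equation}
Fix $z\ne z_0$ near $z_0$ and $\xi\in\partial h(z)$. All the estimates below are uniform in $\xi$.

\emph{Case 1: $|w|>|\alpha|^{3/2}$.} Since $g(z_0)\in\partial h(z_0)$, the number $g(z_0)\cdot w$ is at most the directional derivative of $h$ at $z_0$ in direction $w$. By \eqref{eq_local}, this derivative is $\nabla\beta(z_0)\cdot w+t|w|$. Hence
\[
g(z)\cdot w\le\nabla\beta(z_0)\cdot w+t|w|+O(|z-z_0||w|).
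\]
On the other hand, the subgradient inequality and \eqref{eq_local} give
\[
\xi\cdot w\ge h(z)-h(z-w)\ge\nabla\beta(z_0)\cdot w+t|w|+t|w|^{3/2}-O(|z-z_0||w|).
\]
In this case $|z-z_0|=O(|w|^{2/3})$, so
\begin{equation}\label{eq_case1}
(\xi-g(z))\cdot w\ge t|w|^{3/2}-O(|w|^{5/3})>0.
\end{equation}

\emph{Case 2: $|w|\le|\alpha|^{3/2}$.} Then $\alpha\ne0$. Let $\eta=\sgn(\alpha)|\alpha|^{9/8}$, so that $|w|^{3/2}\le\eta^2$. By \eqref{eq_local},
\[
\eta\,\xi\cdot e\le h(z+\eta e)-h(z)\le\eta\,\nabla\beta(z)\cdot e+O(\eta^2).
\]
Since $\nabla\beta-g$ is Lipschitz near $z_0$, and $h=\beta$ on $I$,
\[
(\nabla\beta(z)-g(z))\cdot e=-\psi_V(s_0+\alpha)+O(|w|).
\]
Multiply the first of these relations by $\alpha/\eta>0$, and use $\psi_V(s_0)=0$ and $\psi_V'(s_0)>0$. This yields
\begin{equation}\label{eq_case2}
(\xi-g(z))\cdot(-\alpha e)\ge\psi_V'(s_0)\alpha^2-o(\alpha^2)>0.
\end{equation}

Now compare $F_V$ with the reflection $J(z)=w-\alpha e$. In case~1, both $J(z)$ and, by \eqref{eq_case1}, every element of $F_V(z)$ have positive inner product with $w$. In case~2, the same is true of $-\alpha e$, by \eqref{eq_case2}. So near $z_0$, the linear homotopy from $F_V$ to $J$ has no zero other than $z_0$. Thus $z_0$ is isolated, and its index is that of a reflection, namely $-1$.
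\end{proof}

Part (i) shows in particular that special games belong to $\Gamma$.

Let $V\in\Gamma$. If no transformation of $V$ is special, then $\Phi^*(V)=\Lambda(V)\ne\emptyset$. Otherwise, we may assume that $V$ itself is special. Suppose that $\rho V$ is also special, where $\rho$ consists of a permutation $\pi$ and a rescaling by $a$. Then $D(V)=D(\rho V)=D_0$. As $D_0$ is invariant under permutations, $a*D_0=D_0$. The supremum of $\lambda_i/\lambda_j$ over $D_0$ is finite and positive, and rescaling multiplies it by $a_i/a_j$. So all the $a_i$ are equal, and
\[
F_{\rho V}(\pi z)=a_1\,\pi F_V(z).
\]
By Lemma~\ref{lem_degree}(ii), every element of $\Lambda(V)\setminus\Phi^*(V)$ therefore corresponds to an isolated zero of $F_V$ with index $-1$.

The zeros of $F_V$ form a compact set. If $\Phi^*(V)$ were empty, there would thus be finitely many of them, each of index $-1$, and the degree of $F_V$ on $\Omega$ would be at most $0$. This contradicts Lemma~\ref{lem_degree}(i), and proves non-emptiness.

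\subsection{Proof that the solution violates IIA}\label{sec_violates}

Let $W^0$ and $y^0$ be as in Example~\ref{ex_rivals}, and fix $t\in(0,1/(8n))$. Let $V$ be the special game that agrees with $W^0$ on proper coalitions and has $V(N)=tC+y^0$. Since $0\in C$ and $\sigma_C(\one)=f(0)=0$,
\[
y^0\in V(N)\subseteq W^0(N).
\]
Also $\Phi^*(W^0)=\Lambda(W^0)=\{y^0\}$, because $W^0(N)$ is a half-space. So IIA would require $y^0\in\Phi^*(V)$.

As $V_\one=W^0_\one$, we have $y^0=x^V(0)\in\Lambda(V)$. Take $\lambda=\one+se$ with $|s|<1/4$. Then $\lambda_1+\lambda_2=2$ and $h_V(se)=tb(se)+7/4$. By \eqref{eq_rivals},
\[
x^V_i(se)=\frac1{n-1}+\frac{\kappa(s)}{\lambda_i}\quad\text{for }i=1,2,\qquad\text{where }\kappa(s)=\frac{tb(se)-1/4}{n}.
\]
Therefore
\[
\psi_V(s)=-\frac{s\,\kappa(s)}{1-s^2/2}-t\frac{d}{ds}\,\frac{s^2}{1-4s^2},\qquad\text{and}\qquad\psi_V'(0)=\frac1{4n}-2t>0.
\]
Thus $y^0$ is unstable and $y^0\notin\Phi^*(V)$, in violation of IIA.

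Both games are uniformly positively smooth. Since $a^S=0$ for $|S|\le n-2$, and $V(N)\subseteq W^0(N)$, both are superadditive provided that $\one_{\{1\}}$ and $\one_{\{2\}}$ lie in $V(N)$. For $i=1,2$,
\[
|\one_{\{i\}}-y^0|^2\le(1-y^0_1)^2+(y^0_1)^2+\frac{4(n-2)}{(n-1)^2}\le2.
\]
So, for every $z\in Z$,
\[
(\one+z)\cdot(\one_{\{i\}}-y^0)\le-\frac34+\frac{\sqrt2}2<0\le tf(z),
\]
as required. This completes the proof of Theorem~\ref{thm_main}. \qed

\medskip
The discarded value survives small changes in the vectors $a^S$. After such a change, $\psi_V$ still has a zero $s$ near $0$ with $\psi_V'(s)>0$. The vector $Px^V(se)-\nabla\beta(se)$ is then small and orthogonal to $e$. Since $f\ge b+\delta$, with equality on $I$, the set $\partial h_V(se)$ contains $\nabla\beta(se)+w$ for every $w\in E$ orthogonal to $e$ with $|w|\le t$. So $x^V(se)$ is again an unstable value. Hence $\Phi^*$ differs from $\Lambda$ for an open set of parameters.

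\section{Regular games}\label{sec_regular}

The set $C$ was obtained by a category argument, and one may ask whether a well-behaved game could have served instead. We now show that some irregularity is unavoidable. In this section, $n\ge2$ is arbitrary. Let
\[
H=\Big\{x\in-\R^N_{++}:\prod_{i\in N}(-x_i)\ge1\Big\},\qquad m(\lambda)=n(\lambda_1\cdots\lambda_n)^{1/n}.
\]
The set $H$ is closed, convex, and comprehensive. By the inequality of arithmetic and geometric means, $\sigma_H=-m$ on $\R^N_+$. Call a game $V$ \emph{regular} if:
\begin{enumerate}
\item[(R1)] $V(N)=B\oplus\varepsilon H$ for some $\varepsilon>0$ and some closed, convex, and comprehensive set $B$;
\item[(R2)] for each $S\ne N$, the function $\lambda\mapsto V_\lambda(S)$ is Lipschitz on $D(V)$.
\end{enumerate}
Both conditions are invariant under rescaling, since $a*H$ is a positive multiple of $H$. Condition (R1) bounds the curvature of the frontier. It holds if $V(N)$ is a half-space. It also holds if the game is uniformly positively smooth and $V(N)$ is a union of balls of some fixed radius $r>0$.\footnote{In this case $\sigma_{V(N)}(\lambda)=\sigma_{B'}(\lambda)+r|\lambda|$, where $B'$ is the convex set of centres of balls of radius $r$ contained in $V(N)$. Moreover, $\sigma_{V(N)}$ is infinite outside a closed convex cone $Q\subset\R^N_{++}\cup\{0\}$. The Hessians of $|\lambda|$ and $m(\lambda)$ are homogeneous of the same degree and annihilate $\lambda$, and the first is positive definite on $\lambda^\perp$. By compactness, $r|\lambda|+\varepsilon m(\lambda)$ is convex on $Q$ for small $\varepsilon$. So $\sigma_{V(N)}+\varepsilon m$, extended by $\infty$ outside $Q$, is the support function of a set $B$ as in (R1).} Condition (R2) holds if each $V(S)$, $S\ne N$, is the sum of a compact convex set and a closed convex cone, because $\sigma_{V(S)}$ then agrees with the support function of the compact set wherever it is finite. This covers polyhedra and comprehensive hulls of compact convex sets. In particular, every $\hat v$ is regular.

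\begin{theorem}\label{thm_regular}
A solution on the regular games in $\Gamma$ satisfies non-emptiness, efficiency, unanimity, scale covariance, and conditional additivity if and only if it is the NTU value $\Lambda$.
\end{theorem}

By restriction, a solution that satisfies these axioms on all of $\Gamma$ agrees with $\Lambda$ on every regular game. Condition (R1) can be dispensed with if we add a continuity axiom.

\begin{axiom}[Continuity]
If $V^k(S)\to V(S)$ in Hausdorff distance for each $S$, $x^k\in\Phi(V^k)$, and $x^k\to x$, then $x\in\Phi(V)$.
\end{axiom}

\begin{corollary}\label{cor}
On the games in $\Gamma$ that satisfy (R2), $\Lambda$ is the only solution to satisfy Axioms~\ref{ax_ne}--\ref{ax_cadd} and continuity.
\end{corollary}

The games of section~\ref{sec_violates} satisfy (R2), so continuity cannot be omitted when $n\ge3$. That $\Lambda$ satisfies Axioms~\ref{ax_ne}--\ref{ax_cadd} on any domain is immediate from the definitions and Lemma~\ref{lem_add}. The converse part of Theorem~\ref{thm_regular} is proved in the next two subsections.

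\subsection{Proof that every selected payoff is a value}\label{sec_upper}

This part is Aumann's argument, which we repeat to check that it stays within the domain. Let $\Phi$ satisfy Axioms~\ref{ax_ne}--\ref{ax_cadd} on a domain that contains every $\hat v$ and is closed under rescaling.

Write $\phi(v)=\Phi(\hat v)$. By efficiency and conditional additivity, $\phi(v)+\phi(v')\subseteq\phi(v+v')$ for all TU games $v$ and $v'$. Taking $v'=0$ and $v=u_N$ gives $\phi(0)=\{0\}$. Taking $v'=-v$ then shows that $\phi$ is single-valued, and hence additive. By unanimity and scale covariance, $\phi(cu_T)=\{c\one_T/|T|\}$ for $c>0$, and so for all $c$. Thus $\phi(v)=\{\Sh(v)\}$.

Now let $x\in\Phi(V)$. By efficiency and scale covariance, we may assume that $\one$ is the outer normal of $V(N)$ at $x$. The sum of $V$ and $\hat0$ is the game corresponding to the TU game $V_\one$, and $x+0$ is efficient in it. So $x\in\phi(V_\one)=\{\Sh(V_\one)\}$, and $x\in\Lambda(V)$.

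\subsection{Proof that every value is selected}\label{sec_lower}

We first check that adding $\varepsilon H$ produces admissible sets.

\begin{lemma}\label{lem_smooth}
Let $B\subset\R^N$ be nonempty, closed, convex, and comprehensive, with $\sigma_B(\mu)<\infty$ for some $\mu\in\R^N_{++}$. Then $B\oplus\varepsilon H$ satisfies (G1) for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
The support function of $B\oplus\varepsilon H$ on $\R^N_+$ is $k=\sigma_B-\varepsilon m$. Let $\lambda\in\R^N_+\setminus\{0\}$ be an outer normal at a boundary point $x$. If $\lambda$ has a zero coordinate, then $m(\lambda)=0$, and for $\eta>0$,
\[
\eta\,\mu\cdot x\le k(\lambda+\eta\mu)-k(\lambda)\le\eta\,\sigma_B(\mu)-\varepsilon m(\lambda+\eta\mu).
\]
This is impossible, since $m(\lambda+\eta\mu)/\eta\to\infty$ as $\eta\downarrow0$. So $\lambda$ is strictly positive.

If $\lambda'$ is another outer normal at $x$, then $k(\lambda+\lambda')\ge k(\lambda)+k(\lambda')$. As $\sigma_B$ is subadditive, $m(\lambda+\lambda')\le m(\lambda)+m(\lambda')$. For strictly positive vectors, this forces $\lambda$ and $\lambda'$ to be proportional.
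\end{proof}

Let $V$ be regular and $x\in\Lambda(V)$. By scale covariance, we may assume that $x$ has weights $\one$. Write $V(N)=B\oplus2\varepsilon H$. For $M>0$, define
\[
\begin{aligned}
V^+(N)&=\varepsilon H, & V^+(S)&=M\one_S-\R^S_+ &&\text{for }S\ne N,\\
V^-(N)&=B\oplus\varepsilon H,\quad & V^-(S)&=V(S)-M\one_S &&\text{for }S\ne N.
\end{aligned}
\]
Both satisfy (G1), by Lemma~\ref{lem_smooth}. Condition (G2) is clear for $V^+$, and holds for $V^-$ because $V^-(N)\supseteq V(N)$. Both games are regular, $D(V^-)=D(V)$, and $V=V^+\oplus V^-$.

We show that for large $M$,
\begin{equation}\label{eq_unique}
\Lambda(V^+)=\{-\varepsilon\one\}\qquad\text{and}\qquad\Lambda(V^-)=\{x+\varepsilon\one\}.
\end{equation}
This suffices. By section~\ref{sec_upper} and non-emptiness, $\Phi$ must select both of these values, and then $x\in\Phi(V)$ by conditional additivity. In what follows, we normalise weights as $\lambda=\one+z\in\R^N_{++}$ with $z\in E$.

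\emph{Step 1: the game $V^+$.} We have
\[
\Sh(V^+_\lambda)=Mz-\frac{\varepsilon m(\lambda)}n\one.
\]
The only point $y$ of $\varepsilon H$ with outer normal $\lambda$ satisfies $\lambda*y=-(\varepsilon m(\lambda)/n)\one$. So $\lambda$ is the weight vector of a value if and only if $z=0$, and that value is $-\varepsilon\one$.

\emph{Step 2: $x'=x+\varepsilon\one$ is a value of $V^-$.} By linearity, $\Sh(V^-_\one)=\Sh(V_\one)-\Sh(V^+_\one)=x'$. It remains to check feasibility. The convex function
\[
\gamma(\lambda)=\sigma_{V^-(N)}(\lambda)-\lambda\cdot x'
\]
vanishes at $\one$. Since $x\in V(N)$, it is at least $\varepsilon(m(\lambda)-\lambda\cdot\one)$ on $\R^N_+$, and this lower bound is $O(|\lambda-\one|^2)$ near $\one$. By convexity, $\gamma\ge0$ everywhere. That is, $x'\in V^-(N)$.

\emph{Step 3: $V^-$ has no other value.} For $\lambda\in D(V)$, let $V^\circ_\lambda$ be the TU game $V_\lambda$ with the worth of $N$ replaced by zero, and let
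\[
r(\lambda)=\Sh(V^\circ_\lambda)+\frac{\lambda\cdot x'}n\one-\lambda*x'.
\]
This function does not depend on $M$, and its coordinates sum to zero. For $\lambda=\one+z$,
\begin{equation}\label{eq_minus}
\Sh(V^-_\lambda)-\lambda*x'=\frac{\gamma(\lambda)}n\one+r(\lambda)-Mz.
\end{equation}
In particular $r(\one)=0$. By (R2), there is thus a constant $L$ with $|r(\lambda)|\le L|z|$.

Let $y$ be a value of $V^-$ with weights $\lambda=\one+z$. Since $\gamma(\one)=0$, we have $\one\cdot(y-x')\le0$. Using \eqref{eq_minus}, $\gamma\ge0$, and $\sum_i(r_i(\lambda)-Mz_i)=0$, we obtain
\[
0\ge\sum_{i\in N}\frac{r_i(\lambda)-Mz_i}{\lambda_i}
=\sum_{i\in N}(r_i(\lambda)-Mz_i)\Big(\frac1{\lambda_i}-1\Big)
=\sum_{i\in N}\frac{(Mz_i-r_i(\lambda))z_i}{\lambda_i}.
\]
Let $A=\sum_iz_i^2/\lambda_i$. The weights are positive and sum to $n$, so $|z|\le n$ and $|z|^2\le nA$. Moreover, $|z_i|/\lambda_i\le|z_i|+z_i^2/\lambda_i$. Hence
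\[
MA\le L|z|\sum_{i\in N}\frac{|z_i|}{\lambda_i}\le L|z|\big(\sqrt n\,|z|+A\big)\le L(n^{3/2}+n)A.
\]
For $M>L(n^{3/2}+n)$, this forces $z=0$, and so $y=x'$. This proves \eqref{eq_unique} and Theorem~\ref{thm_regular}. \qed

\subsection{Proof that continuity can replace IIA}

We first show that $\Lambda$ is continuous on the domain of Corollary~\ref{cor}. Let $V^k\to V$ and $x^k\to x$, where $x^k$ is a value of $V^k$ with weights $\lambda^k$ of norm one. Passing to a subsequence, assume that $\lambda^k\to\lambda$. The support functions of $V^k(S)$ and $V(S)$ differ on the unit ball by at most the Hausdorff distance between these sets. So $\lambda^k\in D(V)$ for large $k$, and $\lambda$ is an outer normal of $V(N)$ at $x\in V(N)$. By (G1), $\lambda\in D(V)$.

For $S\ne N$, we have $V^k_{\lambda^k}(S)\to V_\lambda(S)$ by (R2) for $V$. For the grand coalition, $V^k_{\lambda^k}(N)=\lambda^k\cdot x^k\to\lambda\cdot x=V_\lambda(N)$. Hence $\lambda*x=\Sh(V_\lambda)$, and $x\in\Lambda(V)$.

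Conversely, let $\Phi$ satisfy the axioms of the corollary. By section~\ref{sec_upper}, $\Phi\subseteq\Lambda$. Let $x\in\Lambda(V)$, and assume as before that its weights are $\one$. Let $V^\varepsilon$ be obtained from $V$ by replacing $V(N)$ with $V(N)\oplus\varepsilon(H+\one)$. This set lies between $V(N)$ and $V(N)+\varepsilon\one$, so $V^\varepsilon\to V$ as $\varepsilon\downarrow0$. By Lemma~\ref{lem_smooth}, $V^\varepsilon$ is a game, and it is regular. Since $\sigma_{H+\one}(\one)=0$, we have $x\in\Lambda(V^\varepsilon)$. Theorem~\ref{thm_regular} gives $x\in\Phi(V^\varepsilon)$, and continuity gives $x\in\Phi(V)$. \qed

\appendix

\section{An indecomposable convex function}\label{app_rigid}

We prove Lemma~\ref{lem_rigid}. Let $d=\dim E\ge2$. Let $X$ be the set of convex functions $f$ on $Z$ with $p\le f\le q$. With the topology of uniform convergence on compact sets, $X$ is a nonempty complete metric space. For a closed ball $K\subset Z\setminus I$ of positive radius and an integer $k\ge1$, let $X(K,k)$ be the set of $f\in X$ such that every summand $g$ of $f$ satisfies
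\begin{equation}\label{eq_near}
\max_K|g-tf-\ell|<1/k\quad\text{for some }t\in[0,1]\text{ and some affine }\ell.
\end{equation}

\emph{Step 1: the strictly convex functions form a dense $G_\delta$ subset of $X$.} For each $k$, consider the $f$ that satisfy the strict midpoint inequality for all pairs $z,z'$ with $|z|,|z'|\le1/2-1/k$ and $|z-z'|\ge1/k$. These form an open set, by compactness. The intersection over $k$ is the set of strictly convex functions. It is dense, since it contains $(1-\varepsilon)f+\varepsilon p$ for every $f\in X$ and $\varepsilon\in(0,1)$.

\emph{Step 2: $X(K,k)$ is open.} Let $f_j\to f$, where each $f_j\in X$ has a summand $g_j$ that violates \eqref{eq_near}. Subtracting an affine function, we may assume that $g_j\ge0=g_j(0)$. Let $\xi_j$ be a subgradient of $f_j-g_j$ at $0$. Since $f_j(0)=0$,
\[
0\le g_j(z)\le q(z)-\xi_j\cdot z\quad\text{for every }z\in Z.
\]
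So the $\xi_j$ are bounded, and the $g_j$ are uniformly bounded on compact sets. By \citet[theorem~10.9]{rockafellar70}, a subsequence converges uniformly on compact sets to a function $g$, which is a summand of $f$. If $g$ satisfied \eqref{eq_near}, then so would $g_j$ far enough along the subsequence, with the same $t$ and $\ell$. Hence $f\notin X(K,k)$.

\emph{Step 3: approximation by functions that are polyhedral near $K$.} Let $f\in X$. Replacing $f$ with $(1-\varepsilon)f+\varepsilon p$, we may assume that $f$ is strictly convex and that $f<q$ on $Z\setminus I$. Let $K'\subset Z\setminus I$ be a closed ball containing $K$ in its interior.

The affine functions that support $f$ at some point of $K'$ form a compact set $\mathcal L$. Each $\ell\in\mathcal L$ satisfies $\ell<q$ on $Z$: off $I$ because $f<q$, and on $I$ because $f$ is strictly convex. As $q$ tends to infinity at the boundary of $Z$, for all small $\eta>0$ we have $\ell+3\eta\le q$ on $Z$ for every $\ell\in\mathcal L$.

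Choose finitely many $\ell_j\in\mathcal L$ with $\max_j\ell_j>f-\eta$ on $K'$. Then choose affine functions $A_j$ on $E$, with $\ell_j+\eta<A_j<\ell_j+3\eta$ on $Z$, that are in general position in the following sense:
\begin{itemize}
\item their gradients $\xi_j$ are distinct, and any three are affinely independent;
\item the set on which any four of them agree has dimension at most $d-3$, and is empty if $d=2$.
\end{itemize}
Let $\tilde f=\max\{f,\max_jA_j\}$. Then $\tilde f\in X$ and $0\le\tilde f-f\le3\eta$. On $K'$, we have $\tilde f=\max_jA_j$.

Let $G_j$ be the polyhedron in $E$ on which $A_j=\max_iA_i$, and call it a \emph{cell} if it has dimension $d$. The cells cover $E$. On $G_j\cap K'$, we have $f<\ell_j+3\eta$. By strict convexity and compactness, the diameters of the sets $G_j\cap K'$ therefore tend to zero uniformly as $\eta\downarrow0$. So for small $\eta$, every cell that meets $K$ is a polytope contained in the interior of $K'$.

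\emph{Step 4: $X(K,k)$ is dense.} It suffices to show that $\tilde f\in X(K,k)$. Let $g$ be a summand of $\tilde f$. For each cell $G_j$ that meets the interior of $K'$, the convex functions $g$ and $\tilde f-g$ have an affine sum on $G_j\cap K'$. So $g$ is affine there, with gradient $\zeta_j$, say. If two cells $G_i$ and $G_j$ meet in a set of dimension $d-1$ within the interior of $K'$, then continuity of $g$ gives
\[
\zeta_i-\zeta_j=t_{ij}(\xi_i-\xi_j)
\]
for a number $t_{ij}=t_{ji}$. Convexity of $g$ and of $\tilde f-g$ gives $t_{ij}\in[0,1]$.

Fix a cell $G_j$ that meets $K$. By general position, each of its facets is its intersection with exactly one other cell. Suppose that the facets $G_j\cap G_i$ and $G_j\cap G_l$ share a face of dimension $d-2$. At a generic point of this face, only $A_i$, $A_j$, and $A_l$ are maximal. Their gradients are affinely independent, so near this point each two of the three cells meet in dimension $d-1$. Therefore
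\[
t_{ij}(\xi_i-\xi_j)+t_{jl}(\xi_j-\xi_l)+t_{li}(\xi_l-\xi_i)=0,
\]
and affine independence gives $t_{ij}=t_{jl}=t_{li}$.

In a polytope of dimension $d\ge2$, any two facets are linked by a chain of facets in which consecutive ones share a face of dimension $d-2$. So all facets of $G_j$ carry the same number. Following a generic segment, any two cells that meet the interior of $K$ are linked by a chain of such cells in which consecutive ones share a facet. So a single number $t\in[0,1]$ serves for all of these cells, and $\zeta_j-t\xi_j$ is the same for all of them. Thus $g-t\tilde f$ is affine on $K$, as required.

\emph{Step 5: conclusion.} Take countably many closed balls $K\subset Z\setminus I$ whose interiors cover $Z\setminus I$. By Baire's theorem, there is a strictly convex $f\in X$ that lies in $X(K,k)$ for each of these balls and every $k$. Let $g$ be a summand of $f$. The functions $tf+\ell$, with $t\in[0,1]$ and $\ell$ affine, form a closed subset of a finite-dimensional space of functions on $K$. Hence $g=t_Kf+\ell_K$ on $K$, for some $t_K\in[0,1]$ and affine $\ell_K$.

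Since $f$ is not affine on any open set, two balls with overlapping interiors have the same pair $(t_K,\ell_K)$. As $d\ge2$, the set $Z\setminus I$ is connected and dense in $Z$. So the pair does not depend on $K$, and by continuity $g=tf+\ell$ on all of $Z$. \qed

\end{document}
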